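\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\R{{\mathcal R}}
\def\1{{\mathbf 1}}
\def\f{\varphi}
\def\k{\kappa}
\def\e{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\tin{{\mathrm{in}}}
\def\tout{{\mathrm{out}}}
\def\WR{W_{\mathrm R}}
\def\WL{W_{\mathrm L}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spec}{sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Wedge-local nets and their S-matrices\\ through a twisted commutation lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tanimoto proved that an asymptotically complete massless net in two dimensions is determined by its asymptotic algebra and its S-matrix, and that every inner symmetric function gives such an S-matrix for a wedge-local net. We give elementary proofs of both statements. The first follows from a computation with vacuum expectation values, without the theorems of Tomita, Borchers and Takesaki. The second follows from the Weyl relations and one contour integral.

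We also determine the strictly local elements of the models twisted by an inner symmetry. The argument is a short scaling limit and does not need diffeomorphism covariance.
\end{abstract}

\section{Introduction}

Interacting quantum field theories are hard to construct, and it has proved useful to ask at first only for observables localized in wedges. In two dimensions such a theory is encoded in one von Neumann algebra $\M$, together with translations and a vacuum \cite{Borchers92}. Many models have been obtained in this form \cite{Lechner08,BLS}. For massless theories one has Buchholz' scattering theory of waves \cite{Buchholz75}, which Dybalski and Tanimoto extended to wedge-local nets \cite{DT11}.

The main result of Tanimoto \cite{T12} concerns the formula
\begin{equation}\label{eq:main}
\M=(A\otimes\1)\vee \Ad S(\1\otimes B),
\end{equation}
where $A$ and $B$ are half-line algebras and $S$ is the S-matrix. It has two halves. First, every asymptotically complete net has this form, so that the asymptotic algebra and $S$ are a complete invariant \cite[Theorem 3.4]{T12}. Second, on the $U(1)$-current net every inner symmetric function $\f$ gives a unitary $S_\f$ for which \eqref{eq:main} defines a wedge-local net with S-matrix $S_\f$ \cite[Theorem 5.3]{T12}. We prove both halves in full, including the scattering theory on which they rest.

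The proof of \eqref{eq:main} in \cite{T12}, which is also the one invoked in \cite{BT15}, shows that the right-hand side is invariant under the modular group of $\M$ and then applies Takesaki's theorem on conditional expectations. It needs Tomita's theorem, and either the Bisognano-Wichmann property or Borchers' theorem to identify the modular group. We use none of these. The vectors obtained from the vacuum by {\em two} asymptotic fields already suffice to compute the commutant of the right-hand side (Lemma \ref{lm:twisted}), and \eqref{eq:main} follows at once. The same computation gives the modular objects. It adapts the classical approach to the commutation theorem for tensor products \cite{Takesaki70,RvD75}, which corresponds to $S=\1$.

For the second half, \cite{T12} disintegrates $S_\f$ on the unsymmetrized Fock space and applies the theorem of Longo and Witten \cite{LW11}. Other treatments pass through unbounded deformed fields \cite{LST13,BT15}. We keep Tanimoto's idea of fixing the momenta of one chiral component. However, we do not need to know that the resulting unitaries preserve a half-line algebra. It is enough that two Weyl operators commute, and this is a contour integral of the kind familiar from \cite{Lechner03}.

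Finally, \cite[Theorem 4.16]{T12} computes the strictly local elements when $S$ comes from an inner symmetry. That proof uses Fourier components of the wedge algebra, diffeomorphism covariance, and theorems of Xu \cite{Xu05} and of Carpi and Weiner \cite{CW05}. We replace all of these by a scaling limit, an idea taken from the work of Lechner and Scotford on algebras at infinity \cite{LS22}.

Section \ref{preliminaries} fixes the setting and proves what we need from scattering theory. Section \ref{invariant} establishes the complete invariant. Sections \ref{inner} and \ref{current}, which are independent of each other, treat inner symmetries and the $U(1)$-current net. Section \ref{conclusion} contains closing remarks.

\section{Preliminaries}\label{preliminaries}

\subsection{Nets of observables}

A {\bf Poincar\'e covariant net} $\A$ on $\RR^2$ is an isotonous, local and additive family of von Neumann algebras $\A(O)$. It is covariant under a positive-energy representation $U$ and has a unique, cyclic vacuum $\Omega$. The standard wedges are $\WR=\{(t_0,t_1):t_1>|t_0|\}$ and $\WL=-\WR$. {\bf Haag duality} means that $\A(O)'=\A(O')$ for wedges and double cones. The {\bf Bisognano-Wichmann property} means that the modular unitary $\Delta^{it}$ of $(\A(\WR),\Omega)$ represents the boost of rapidity $-2\pi t$.

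We view a {\bf M\"obius covariant net} $\A_0$ on $S^1$ as a net on $\RR\cup\{\infty\}$. It acts on $\H_0$, with vacuum $\Omega_0$, representation $U_0$ and translations $T_0$. The following properties are standard (see \cite{GF93}).
\begin{itemize}
\item $\Omega_0$ is cyclic for each $\A_0(I)$ (the Reeh-Schlieder property), and it spans the space of $T_0$-invariant vectors.
\item $\A_0(I)'=\A_0(I')$, where $I'$ is the complementary interval in $S^1$.
\item The algebras of the bounded intervals of $\RR$ generate $B(\H_0)$.
\end{itemize}
The net is {\bf strongly additive} if $\A_0(I)$ is generated by the algebras of the two intervals left after removing a point from $I$.

\subsection{Scattering theory for Borchers triples}

A {\bf Borchers triple} $(\M,T,\Omega)$ on $\H$ consists of a von Neumann algebra, a continuous positive-energy unitary representation of $\RR^2$, and a unit vector. One requires that $\Ad T(a)(\M)\subset\M$ for $a\in\WR$, that $\Omega$ spans the $T$-invariant vectors, and that $\Omega$ is cyclic and separating for $\M$. A net $\A$ gives the triple $(\A(\WR),U|_{\RR^2},\Omega)$. We write $\omega=\<\Omega,\cdot\,\Omega\>$, with the inner product linear in the second variable.

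Let $\H_\pm$ be the space of vectors fixed by all $T(t,\pm t)$, and let $P_\pm$ be the projection onto it. Then $P_+P_-$ is the projection onto $\CC\Omega$. We put
\[
\N_\pm:=\M\cap\{T(t,\pm t):t\in\RR\}',\qquad
\tilde\N_\pm:=\M'\cap\{T(t,\pm t):t\in\RR\}'.
\]
Fix $0<\e<1$ and a smooth symmetric function $h\ge0$ of integral $1$, and set
\[
x_\pm(\tau):=\int h_\tau(t)\Ad T(t,\pm t)(x)\,dt,\qquad
h_\tau(t):=|\tau|^{-\e}h\bigl(|\tau|^{-\e}(t-\tau)\bigr).
\]
The {\bf asymptotic fields} $\Phi^\tout_\pm(x)$ and $\Phi^\tin_\pm(x)$ are the strong limits of $x_\pm(\tau)$ as $\tau\to+\infty$ and $\tau\to-\infty$ respectively. The next two lemmas are essentially those of \cite{Buchholz75,DT11}; for the description by fixed points compare \cite{T12b}.

\begin{lemma}\label{lm:fields}
The asymptotic fields define maps
\[
\Phi^\tout_+:\M\to\N_+,\quad \Phi^\tin_-:\M\to\N_-,\quad
\Phi^\tin_+:\M'\to\tilde\N_+,\quad \Phi^\tout_-:\M'\to\tilde\N_-.
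\]
Each is the identity on its target and satisfies $\Phi_\pm(x)P_\pm=P_\pm xP_\pm$. In particular $\N_\pm\Omega$ and $\tilde\N_\pm\Omega$ are dense in $\H_\pm$.
\end{lemma}
\begin{proof}
We treat $\Phi^\tout_+$; the other cases differ only in signs. By continuity $\Ad T(t,t)(\M)\subset\M$ for $t\geq0$. The mass of $h_\tau$ on $t<0$ tends to $0$, so $x_+(\tau)$ is a bounded family whose norm distance from $\M$ tends to $0$. By the spectral theorem $x_+(\tau)\Omega\to P_+x\Omega$. Hence $x_+(\tau)$ converges on $\M'\Omega$, and therefore strongly, to an element of $\M$.

For $t\ge0$, this limit and its translate by $(t,t)$ lie in $\M$ and agree on $\Omega$, so they are equal. Thus the limit lies in $\N_+$. Finally, $P_+x_+(\tau)P_+=P_+xP_+$ for every $x$, and $x_+(\tau)=x$ for $x\in\N_+$.
\end{proof}

\begin{lemma}\label{lm:wave}
There are isometries $W^\tout,W^\tin:\H_+\otimes\H_-\to\H$ given by
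\[
x\Omega\otimes y\Omega\longmapsto xy\Omega,
\]
where $(x,y)\in\N_+\times\tilde\N_-$ for $W^\tout$ and $(x,y)\in\tilde\N_+\times\N_-$ for $W^\tin$. Each of them intertwines $x|_{\H_+}\otimes\1$ with $x$, $\1\otimes y|_{\H_-}$ with $y$, and $T|_{\H_+}\otimes T|_{\H_-}$ with $T$. Each maps $\xi\otimes\Omega$ to $\xi$ and $\Omega\otimes\eta$ to $\eta$.
\end{lemma}
\begin{proof}
In both cases the two algebras commute, and
\[
\omega(xy)=\<P_+x^*\Omega,P_-y\Omega\>=\omega(x)\omega(y).
\]
So the map extends to an isometry $W$. By continuity $W(x\Omega\otimes\eta)=x\eta$ and $W(\xi\otimes y\Omega)=y\xi$ for $\xi\in\H_+$ and $\eta\in\H_-$. The remaining claims follow from these two formulas; for the translations, use that $x$ commutes with $T(t,t)$ and $y$ with $T(t,-t)$.
\end{proof}

The vectors $W^\tout(\xi\otimes\eta)$ and $W^\tin(\xi\otimes\eta)$ are the outgoing and incoming {\bf collision states}. The triple is {\bf asymptotically complete} if both isometries are onto. The {\bf S-matrix} sends each outgoing state to the corresponding incoming one. When $\H$ is identified with $\H_+\otimes\H_-$ by $W^\tout$, it is the unitary $S=(W^\tout)^*W^\tin$.

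\subsection{Three elementary facts}

If $\Omega$ is cyclic and separating for a von Neumann algebra $A$, we denote by $s_A$ the closure of $a\Omega\mapsto a^*\Omega$, and by $s_A=J_A\Delta_A^{1/2}$ its polar decomposition. The following textbook facts are all independent of Tomita's theorem.
\begin{enumerate}
\item[(F1)] $s_A^*=s_{A'}$ \cite[Proposition 2.5.9]{BR}.
\item[(F2)] Let $r_1,r_2$ be densely defined closed operators, both linear or both antilinear. Let $r_1\otimes r_2$ be the closure of their algebraic tensor product, which may be formed on any cores. Then $(r_1\otimes r_2)^*=r_1^*\otimes r_2^*$ \cite[Section 7.5]{Schmudgen}. (Polar decomposition reduces this to self-adjoint operators, for which it follows from the spectral theorem.)
\item[(F3)] If $\Omega$ is cyclic for $\M$, every linear functional $\rho$ on $\M$ with $0\le\rho\le\omega$ has the form $\<y\Omega,\cdot\,\Omega\>$ with $y\in\M'$ \cite[Theorem 2.3.19]{BR}.
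\end{enumerate}

\section{Asymptotic algebra and S-matrix}\label{invariant}

\subsection{The twisted commutation lemma}

Let $A\subset B(\H_+)$ and $B\subset B(\H_-)$ be any von Neumann algebras with cyclic and separating unit vectors $\Omega_+$ and $\Omega_-$, and put $\Omega=\Omega_+\otimes\Omega_-$. Let $S$ be a unitary on $\H_+\otimes\H_-$ which fixes $\H_+\otimes\Omega_-$ and $\Omega_+\otimes\H_-$ pointwise. We define
\[
\M_S:=(A\otimes\1)\vee\Ad S(\1\otimes B),\qquad
\tilde\M_S:=\Ad S(A'\otimes\1)\vee(\1\otimes B').
\]
For $n=(a\otimes\1)\cdot\Ad S(\1\otimes b)\in\M_S$ and $m=\Ad S(a'\otimes\1)\cdot(\1\otimes b')\in\tilde\M_S$, the assumption on $S$ gives
\begin{align}
n\Omega&=a\Omega_+\otimes b\Omega_-, & n^*\Omega&=S(a^*\Omega_+\otimes b^*\Omega_-),\label{eq:n}\\
m\Omega&=S(a'\Omega_+\otimes b'\Omega_-), & m^*\Omega&=a'^*\Omega_+\otimes b'^*\Omega_-.\label{eq:m}
\end{align}
In particular $\Omega$ is cyclic for both algebras.

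\begin{lemma}\label{lm:twisted}
If $\M_S$ and $\tilde\M_S$ commute, then each is the commutant of the other, and $s_{\M_S}=S(s_A\otimes s_B)$.
\end{lemma}
\begin{proof}
Put $s=s_A\otimes s_B$. The vectors $a\Omega_+\otimes b\Omega_-$ span a core for $s$. By (F1) and (F2), the vectors $a'\Omega_+\otimes b'\Omega_-$ span a core for $s^*$.

Let $x\in(\tilde\M_S)'$. By \eqref{eq:m}, the identity $\omega(xm)=\omega(mx)$ says that
\[
\<x^*\Omega,S\eta\>=\<s^*\eta,x\Omega\>
\]
for $\eta$ in a core for $s^*$. Hence $x\Omega$ is in the domain of $s$, and
\begin{equation}\label{eq:tomita}
Ss\,x\Omega=x^*\Omega.
\end{equation}
Let $y\in(\M_S)'$. By \eqref{eq:n}, the identity $\omega(yn)=\omega(ny)$ says that
\[
\<y^*\Omega,\xi\>=\<Ss\,\xi,y\Omega\>
\]
for $\xi$ in a core for $s$, hence for all $\xi$ in its domain. Taking $\xi=x\Omega$ gives $\omega(yx)=\omega(xy)$.

Since $\M_S\subset(\tilde\M_S)'$, we may replace $x$ by $n_1^*xn_2$ with $n_1,n_2\in\M_S$. This gives $\<n_1\Omega,(xy-yx)n_2\Omega\>=0$, so $xy=yx$ by cyclicity. Therefore $(\tilde\M_S)'\subset(\M_S)''=\M_S$, and equality holds. The last claim follows from \eqref{eq:tomita}, because $\M_S\Omega$ contains a core for $s$.
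\end{proof}

\subsection{The complete invariant}

We return to a Borchers triple $(\M,T,\Omega)$. By Lemma \ref{lm:fields}, its asymptotic half-line algebras are the compressions
\[
A_\pm:=\N_\pm|_{\H_\pm}=P_\pm\M|_{\H_\pm},\qquad
\tilde A_\pm:=\tilde\N_\pm|_{\H_\pm}=P_\pm\M'|_{\H_\pm}.
\]
They are von Neumann algebras on $\H_\pm$ with cyclic and separating vector $\Omega$.

\begin{lemma}\label{lm:dual}
$\tilde A_\pm=A_\pm'$.
\end{lemma}
\begin{proof}
We drop the sign. Clearly $\tilde A\subset A'$. Let $b\in A'$ with $0\le b\le\1$. Since $b$ commutes with $P\M|_{P\H}$, the functional $x\mapsto\<b\Omega,x\Omega\>=\<b\Omega,Px\Omega\>$ on $\M$ lies between $0$ and $\omega$. By (F3), $b\Omega=y\Omega$ for some $y\in\M'$. The compression of $y$ lies in $\tilde A\subset A'$ and agrees with $b$ on $\Omega$, so it equals $b$.
\end{proof}

\begin{theorem}\label{th:wedge}
Let $(\M,T,\Omega)$ be asymptotically complete, and identify $\H$ with $\H_+\otimes\H_-$ by $W^\tout$. Then the vacuum is $\Omega\otimes\Omega$, the translations are $T|_{\H_+}\otimes T|_{\H_-}$, and
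\[
\M=(A_+\otimes\1)\vee\Ad S(\1\otimes A_-).
\]
The modular objects of $\M$ are $\Delta=\Delta_{A_+}\otimes\Delta_{A_-}$ and $J=S(J_{A_+}\otimes J_{A_-})$.
\end{theorem}
\begin{proof}
Lemma \ref{lm:wave} gives the vacuum and the translations, and shows that $S$ fixes $\H_+\otimes\Omega$ and $\Omega\otimes\H_-$ pointwise. Together with Lemma \ref{lm:dual} it gives
\[
\N_+=A_+\otimes\1,\quad \N_-=\Ad S(\1\otimes A_-),\quad
\tilde\N_+=\Ad S(A_+'\otimes\1),\quad \tilde\N_-=\1\otimes A_-'.
\]
Thus, with $A=A_+$ and $B=A_-$, we have $\M_S\subset\M\subset(\tilde\M_S)'$. By Lemma \ref{lm:twisted} the two ends coincide. The modular objects come from the polar decomposition of $S(s_A\otimes s_B)$.
\end{proof}

For a triple coming from a net $\A$, the {\bf out-asymptotic net} $\A^\tout_+\otimes\A^\tout_-$ of \cite{T12} is defined by extending $A_+$ and $\tilde A_-$ to M\"obius covariant nets through half-sided modular inclusions \cite{Wiesbrock93,AZ05}. We need nothing about this extension except the data from which it is defined:
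\[
\A^\tout_+(\RR_-)=A_+,\qquad \A^\tout_-(\RR_-)=\tilde A_-,
\]
the vacuum $\Omega$, and the restrictions of $T$ to $\H_\pm$ as translations.

\begin{theorem}\label{th:net}
An asymptotically complete Poincar\'e covariant net with Haag duality and the Bisognano-Wichmann property is determined, up to unitary equivalence, by its out-asymptotic net and its S-matrix.
\end{theorem}
\begin{proof}
The out-asymptotic net supplies $A_+$, $A_-=\tilde A_-'$, the translations and the vacuum. With $S$, Theorem \ref{th:wedge} then gives $\M=\A(\WR)$ and $\Delta$. The Bisognano-Wichmann property gives the boosts, hence all of $U$. For a double cone $D=(\WR+a)\cap(\WL+b)$, Haag duality gives
\[
\A(D)=\Ad T(a)(\M)\cap\Ad T(b)(\M').
\]
Additivity gives the algebras of all other regions.
\end{proof}

\subsection{From an S-matrix to a Borchers triple}

Let $\A_0$ be a M\"obius covariant net. On $\H_0\otimes\H_0$ we put $\Omega=\Omega_0\otimes\Omega_0$ and
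\[
T(t_0,t_1)=T_0\Bigl(\frac{t_0-t_1}{\sqrt2}\Bigr)\otimes T_0\Bigl(\frac{t_0+t_1}{\sqrt2}\Bigr).
\]
We form $\M_S$ and $\tilde\M_S$ with $A=B'=\A_0(\RR_-)$ and $B=A'=\A_0(\RR_+)$. The following criterion is a symmetric version of the one in \cite{T12} and \cite{BT13}.

\begin{proposition}\label{pr:criterion}
Let $S$ be a unitary which commutes with $T$ and with the flip of the tensor factors, and which fixes $\H_0\otimes\Omega_0$ pointwise. Suppose that
\begin{equation}\label{eq:locality}
[\A_0(\RR_-)\otimes\1,\ \Ad S(\A_0(\RR_+)\otimes\1)]=0.
\end{equation}
Then $(\M_S,T,\Omega)$ is an asymptotically complete Borchers triple with S-matrix $S$, and $\M_S'=\tilde\M_S$.
\end{proposition}
\begin{proof}
By the flip, $S$ also fixes $\Omega_0\otimes\H_0$, and \eqref{eq:locality} also holds in the second factor. The other two pairs of generating algebras commute trivially, so $\M_S$ commutes with $\tilde\M_S$. By \eqref{eq:n} and \eqref{eq:m}, $\Omega$ is cyclic and separating for $\M_S$. A translation by $a\in\WR$ maps each generating algebra of $\M_S$ into itself. The conditions on $T$ and $\Omega$ follow from those on $T_0$ and $\Omega_0$.

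We have $\H_+=\H_0\otimes\Omega_0$ and $\H_-=\Omega_0\otimes\H_0$. The algebras $A\otimes\1$, $\Ad S(\1\otimes B)$, $\Ad S(A'\otimes\1)$ and $\1\otimes B'$ lie in $\N_+$, $\N_-$, $\tilde\N_+$ and $\tilde\N_-$ respectively. Inserting them in Lemma \ref{lm:wave} gives $W^\tout=\1$ and $W^\tin=S$. The statement on the commutant is Lemma \ref{lm:twisted}.
\end{proof}

Apart from its last sentence, this proof uses only that $\A_0(\RR_-)$ and $\A_0(\RR_+)$ commute and have $\Omega_0$ as a cyclic vector, not that they are each other's commutants.

\section{Construction through inner symmetries}\label{inner}

\subsection{The Borchers triple}

Let $Q=\sum_m mE(m)$ be a self-adjoint operator on $\H_0$ with integer spectrum, which annihilates $\Omega_0$ and commutes with $U_0$. Let $\k\in\RR$, and assume that $V=e^{i\k Q}$ normalizes every $\A_0(I)$. This covers the actions of $S^1$ and of $\ZZ_k$ by inner symmetries considered in \cite{T12}. We put
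\[
S=e^{i\k Q\otimes Q}=\sum_m V^m\otimes E(m).
\]
Since
\begin{equation}\label{eq:adS}
\Ad S(y\otimes\1)=\sum_m\Ad V^m(y)\otimes E(m),
\end{equation}
condition \eqref{eq:locality} holds and Proposition \ref{pr:criterion} applies.

\subsection{The strictly local elements}

Let $G$ be the group generated by the $V^m$ with $m\in\spec Q$. If $\spec Q$ generates $\ZZ$, that is, if $2\pi$ is the least period of $e^{itQ}$, then $G$ is generated by $V$. The same is true for a faithful action of $\ZZ_k$. For a bounded interval we write
\[
\A_0^{\mathrm d}((a,b)):=\A_0((a,\infty))\cap\A_0((-\infty,b)).
\]
This equals $\A_0((a,b))$ when $\A_0$ is strongly additive. The next theorem therefore contains \cite[Theorems 4.16 and 4.17]{T12}.

\begin{theorem}\label{th:local}
For any M\"obius covariant net $\A_0$ and $a<0<b$,
\[
\M_S\cap\Ad\bigl(T_0(a)\otimes T_0(b)\bigr)(\M_S')
=\A_0^{\mathrm d}((a,0))^G\otimes\A_0^{\mathrm d}((0,b))^G,
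\]
where the superscript $G$ denotes the fixed points of $\Ad G$.
\end{theorem}
\begin{proof}
By Proposition \ref{pr:criterion}, the commutant $\R$ of the left-hand side is generated by
\[
\A_0((-\infty,a))\otimes\1,\quad \Ad S(\A_0(\RR_+)\otimes\1),\quad
\1\otimes\A_0(\RR_-),\quad \Ad S(\1\otimes\A_0((b,\infty))).
\]
We first show that $G''\otimes G''\subset\R$. Fix $c>\max(-a,b)$, $x\in\A_0((-\infty,-c))$ and $y\in\A_0((c,\infty))$. Let $D_\lambda$ implement the dilation by $\lambda\geq1$. Applying \eqref{eq:adS} to the dilates of $x$ and $y$, we see that $\R$ contains
\[
X_\lambda=\sum_m\Ad D_\lambda(z_m)\otimes E(m),\qquad z_m:=x\cdot\Ad V^m(y).
\]
The operator $\Ad D_\lambda(z_m)$ commutes with $\A_0((-\lambda c,\lambda c))$, so its weak limit points as $\lambda\to\infty$ are scalars. Its vacuum expectation does not depend on $\lambda$. Hence $X_\lambda$ converges weakly to
\[
\1\otimes\sum_m\<x^*\Omega_0,V^my\Omega_0\>E(m)\in\R.
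\]
By the Reeh-Schlieder property we may let $x^*\Omega_0$ and $y\Omega_0$ tend to a unit eigenvector of $Q$, with eigenvalue $n$. This gives $\1\otimes V^n\in\R$. The flip of $X_\lambda$ also lies in $\R$, so $V^n\otimes\1\in\R$ as well.

Next, $S\in G''\otimes G''$. Indeed, for $m,m'\in\spec Q$ we have $V^m=V^{m'}$ exactly when $e^{i\k mn}=e^{i\k m'n}$ for all $n\in\spec Q$. So if we collect the terms of $\sum_mV^m\otimes E(m)$ with equal first factor, the second factors become joint eigenprojections of $G$.

Thus $S\in\R$, and we can remove $\Ad S$ from the generators provided that we add $G''\otimes G''$:
\[
\R=\bigl(\A_0((-\infty,a))\vee\A_0(\RR_+)\vee G''\bigr)\otimes
\bigl(\A_0(\RR_-)\vee\A_0((b,\infty))\vee G''\bigr).
\]
The claim follows on taking commutants, by the commutation theorem for tensor products \cite{RvD75}.
\end{proof}

\section{Construction on the $U(1)$-current net}\label{current}

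\subsection{The net and the operator $S_\f$}

We use the standard momentum picture of the {\bf $U(1)$-current net} (see \cite{LW11}). The one-particle space is $L^2(\RR_+,p\,dp)$, on which translations act by $e^{itp}$, and $\H_0$ is the symmetric Fock space over it. With $\hat f(p)=\int e^{ipt}f(t)\,dt$, the half-line algebras are
\[
\A_0(\RR_\pm)=\{W(\hat f):f\in C_c^\infty(\RR_\pm,\RR)\}''.
\]
Two Weyl operators $W(\xi)$ and $W(\eta)$ commute if $\<\xi,\eta\>$ is real. The second quantization of a one-particle unitary $u$ satisfies $\Ad\Gamma(u)(W(\xi))=W(u\xi)$.

An {\bf inner symmetric function} is a bounded analytic function $\f$ on the upper half-plane whose boundary values satisfy $|\f(p)|=1$ and $\f(-p)=\overline{\f(p)}$ almost everywhere. The unitary $S_\f$ on $\H_0\otimes\H_0$ multiplies a wave function $\Psi(p_1,\dots,p_m;q_1,\dots,q_n)$ by
\[
\prod_{i=1}^m\prod_{j=1}^n\f(p_iq_j).
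\]

\subsection{The Borchers triple}

\begin{theorem}\label{th:current}
For every inner symmetric function $\f$, the triple $(\M_{S_\f},T,\Omega)$ is an asymptotically complete Borchers triple with S-matrix $S_\f$.
\end{theorem}
\begin{proof}
The operator $S_\f$ commutes with $T$ and with the flip, and it is the identity where $n=0$. By Proposition \ref{pr:criterion}, it remains to show that $W(\hat f)\otimes\1$ commutes with $\Ad S_\f(W(\hat g)\otimes\1)$ for real $f\in C^\infty_c(\RR_-)$ and $g\in C^\infty_c(\RR_+)$.

Regard a vector of $\H_0\otimes\H_0$ as an $\H_0$-valued function of the momenta $q=(q_1,\dots,q_n)$ of the second factor. At each $q$ the operator $S_\f$ acts as $\Gamma(\psi)$, where $\psi(p)=\prod_j\f(pq_j)$. This $\psi$ is inner symmetric because all $q_j>0$. So our two operators act at $q$ as $W(\hat f)$ and $W(\psi\hat g)$. As $\hat f$, $\hat g$ and $\psi$ are conjugated under $p\mapsto-p$,
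\[
2i\,\mathrm{Im}\<\hat f,\psi\hat g\>=\int_\RR F(p)\psi(p)\,dp,\qquad F(p):=p\,\hat f(-p)\hat g(p).
\]
The function $F$ is entire. By the supports of $f$ and $g$ and integration by parts, $|F(p)|\le C(1+|p|)^{-2}$ for $\mathrm{Im}\,p\geq0$. Cauchy's theorem shows that the integral of $F\psi$ over $\RR+i\delta$ vanishes for every $\delta>0$, and dominated convergence lets $\delta\to0$. Hence the two Weyl operators commute at every $q$.
\end{proof}

\section{Conclusion and outlook}\label{conclusion}

Theorems \ref{th:net} and \ref{th:current} are the two halves of the main result of \cite{T12}, with the same hypotheses and conclusions. In the first, the reconstruction of the wedge algebra uses neither positivity of energy nor any geometric action of the modular group. The Bisognano-Wichmann property serves only to recognize the given boosts. In the second, the only analytic input is Cauchy's theorem. Theorem \ref{th:local} extends the description of the strictly local elements to all M\"obius covariant nets.

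We have not revisited the comparison with the deformation of \cite{BLS}, or the fermionic variant sketched in \cite{T12}. Nor do our arguments decide strict locality for nonconstant $\f$: the proof of Theorem \ref{th:local} uses that $S$ commutes with the dilations of each chiral factor separately, and $S_\f$ does not.

\end{document}
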